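\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AI}{A_\infty}
\newcommand{\WH}[1]{\widehat{#1}}
\newcommand{\UL}[1]{\underline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Strong homotopy inner products]{A short proof of the characterization of strong homotopy inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cho's theorem that an $\AI$-algebra $A$ has a strong homotopy inner product if and only if it has a skew symmetric, closed and homologically non-degenerate bimodule map $\phi:A\to A^*$. We add an acyclic complex to $A$ and obtain the cyclic algebra from one explicit recursion, without minimal models or non-commutative differential calculus. The proof shows that $\phi$ itself is a strong homotopy inner product, even if it is degenerate on the chain level. We also determine what happens when no finiteness is assumed.
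\end{abstract}
\maketitle

\section{Introduction}
Poincar\'e duality for an $\AI$-algebra is expressed by a cyclic inner product in the sense of Kontsevich \cite{K}. This is a non-degenerate form with
$$\ip{m_n(a_1,\dots,a_n)}{a_{n+1}}=\pm\ip{m_n(a_2,\dots,a_{n+1})}{a_1}.$$
Its pull-back along an $\AI$-quasi-isomorphism $f:A\to B$ is an $\AI$-bimodule map $A\to A^*$, that is, an infinity inner product in the sense of Tradler \cite{T}. Cho calls such pull-backs \emph{strong homotopy inner products}. His main result \cite[Theorem 5.1]{C} says that $A$ has one exactly when some bimodule map $\phi:A\to A^*$ is skew symmetric, closed and homologically non-degenerate.

The earlier proofs first make $\phi$ non-degenerate by pulling it back to a minimal model, then make it constant there, and finally return to $A$ by a homotopy inverse. Cho carries out the middle step by solving a linear system for each cyclic word in a basis, with separate arguments for periodic words. Kontsevich and Soibelman \cite{KS} use the non-commutative Darboux theorem \cite{G,Kaj}; see also \cite{Laz,CL2,AT}. This route produces a strong homotopy inner product which is only equivalent to $\phi$. For that reason Cho and Lee \cite[Section 2]{CL1} adopted the three conditions as a new definition, which they regard as slightly weaker than the original one.

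We make $\phi$ non-degenerate by enlarging $A$ instead. Split the complex underlying $A$ as $H\oplus K$, where $H$ represents the cohomology and $K$ has a contracting homotopy $h$. The space $A\oplus K^*$ has an evident non-degenerate form. We construct $f:A\to A\oplus K^*$ with components
$$f_n=hm_n+g_n\qquad(n\geq2),$$
where $g_n$ takes values in $H\oplus K^*$ and is given by the single formula \eqref{eq:g}. The terms $hm_n$ ensure that the resulting algebra is cyclic. No homotopy transfer, pull-back of $\phi$, Cartan calculus, infinite composition of coordinate changes or case distinction is needed. The conclusion is also stronger: $\phi$ is exactly the pull-back of the cyclic inner product, so the two definitions agree for algebras of finite type (Theorem \ref{thm:main}). The cyclic minimal model is read off from $f$ at the end.

Several ingredients are known, and we reprove them in a few lines. The reduction to the components $\phi_{0,*}$, the brackets $[i,j]$ and the equation \eqref{eq:sq} are Cho's. In dual language, the reduction is the identification of closed two-forms with sums of commutators used in \cite{KS,V}. The operator in \eqref{eq:g} is the usual contraction of the periodic complex of a cyclic group \cite[Section 2.1]{Lo}. Adjoining acyclic pieces in order to reach duality on the chain level is an idea that appears, in a different construction, in Lambrechts and Stanley \cite{LS}. What is new, to our knowledge, is the construction on $A\oplus K^*$ and the exact realization of $\phi$.

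Finiteness is left implicit in \cite[Theorem 5.1]{C}, whose proof represents linear functionals by vectors, and it is assumed explicitly in \cite{CL1}. In Section \ref{sec:inf}, which is not needed for the main proof, we drop it altogether. The `if' statement then remains true and the `only if' statement becomes false.

\section{Sign conventions and grading}
We work over a field $\kk$ of characteristic zero, and $m_0=0$. For an $\AI$-algebra $A$ we put $V=A[1]$. All degrees are shifted degrees, and tensor products of maps obey the Koszul rule. A graded space is of \emph{finite type} if it is finite dimensional in each degree.

Fix an integer $s$. A \emph{form} on a graded space $W$ is a bilinear map to $\kk$ which vanishes unless $|v|+|w|=s$ and satisfies $\ip vw=-(-1)^{|v||w|}\ip wv$. We grade duals by $(W^*)^i=\mathrm{Hom}(W^{s-i},\kk)$. The form is \emph{non-degenerate} if the map $W\to W^*$, $w\mapsto\ip w\cdot$, is injective, and \emph{perfect} if this map is bijective. In finite type the two notions agree.

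Let $TV=\bigoplus_{n\geq1}V^{\otimes n}$, with the projection $p:TV\to V$ and the coproduct
$$\Delta(a_1\cdots a_n)=\sum_{0<i<n}a_1\cdots a_i\otimes a_{i+1}\cdots a_n.$$
An $\AI$-structure is a map $m:TV\to V$ of degree one whose coderivation $\WH m$ has square zero. We write $d=m_1$. A functional $\theta$ on $TV$ is a \emph{cocycle} if $\theta\WH m=0$. A map $f:TV\to W$ of degree zero extends to a coalgebra map $\WH f:TV\to TW$, which is invertible if $f_1$ is. It is an $\AI$-homomorphism if $\WH f$ commutes with the coderivations, and it is \emph{strict} if $f_n=0$ for $n\geq2$.

If $W$ has a form and $f,g:TV\to W$ are homogeneous, we define the functional
$$\ip fg=\ip{\ }{\ }\circ(f\otimes g)\circ\Delta:TV\to\kk.$$
For $f,g$ of degree zero, a coalgebra map $\WH e$ and a coderivation $\WH m$, we have
\begin{equation}\label{eq:rules}
\ip fg\,\WH e=\ip{f\WH e}{g\WH e},\qquad \ip fg\,\WH m=\ip{f\WH m}{g}+\ip{f}{g\WH m}.
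\end{equation}

\begin{definition}
A form on an $\AI$-algebra is \emph{invariant} if for all $n\geq1$
\begin{equation}\label{eq:cyc}
\ip{m(a_1\cdots a_n)}{a_{n+1}}=(-1)^{|a_1||a_2\cdots a_{n+1}|}\ip{m(a_2\cdots a_{n+1})}{a_1}.
\end{equation}
A \emph{cyclic} $\AI$-algebra is an $\AI$-algebra with a non-degenerate invariant form.
\end{definition}

The right side of \eqref{eq:cyc} equals $-(-1)^{|a_1|}\ip{a_1}{m(a_2\cdots a_{n+1})}$. Thus \eqref{eq:cyc} reads $\ip mp+\ip pm=0$, and \emph{a form is invariant if and only if $\ip pp$ is a cocycle}.

\begin{lemma}\label{lem:transport}
Let $W$ carry a form and an $\AI$-structure $\mu$. Let $F:TW\to W$ have degree zero, with $F_1$ invertible. If $\ip FF$ is a cocycle, then the form is invariant for the $\AI$-structure $\WH F\WH\mu\WH F^{-1}$, and $F$ is an isomorphism from $\mu$ to this structure.
\end{lemma}
\begin{proof}
The conjugate is a coderivation of square zero, and $\ip pp\WH F\WH\mu=\ip FF\WH\mu=0$.
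\end{proof}

\section{$\AI$-bimodule maps and inner products}
Below, $x$ and $y$ denote possibly empty words, and the module entry is underlined. The bimodule $A$ is $V$ with the operations $m$. The bimodule $A^*$ is $V^*$ with the operations
\begin{equation}\label{eq:dual}
b^*(x,\UL\xi,y)(w)=-(-1)^{|\xi|+|x|(|\xi|+|y|+|w|)}\,\xi\big(m(ywx)\big).
\end{equation}
By a \emph{family} $\phi$ we mean maps $\phi_{k,l}:V^{\otimes k}\otimes V\otimes V^{\otimes l}\to V^*$ of degree zero, for $k,l\geq0$. A family is a bimodule map $A\to A^*$ if $\phi\circ\WH m=b^*\circ\WH\phi$. The only case of this equation that we use is written out in \eqref{eq:bimod}.

Let $\psi=\ip{\ }{\ }$ be a form on $W$, and let $f:TV\to W$ have degree zero. The family $f^*\psi$ is
\begin{equation}\label{eq:pull}
(f^*\psi)(x,\UL v,y)(w)=\sum_{x=x'x'',\ y=y'y''}(-1)^{|x'||x''vyw|}\ip{f(x''vy')}{f(y''wx')}.
\end{equation}
If $f:A\to B$ is an $\AI$-homomorphism and $\psi$ is invariant, this is the composite bimodule map $A\to B\to B^*\to A^*$. So \cite[Definition 3.6]{C} reads as follows.

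\begin{definition}
A bimodule map $\phi:A\to A^*$ is a \emph{strong homotopy inner product} if $\phi=f^*\psi$ for a cyclic $\AI$-algebra $(B,\psi)$ and an $\AI$-quasi-isomorphism $f:A\to B$. We call $B$ a \emph{target} of $\phi$.
\end{definition}

Let $t$ be the rotation of $V^{\otimes n}$ with the Koszul sign. For a homogeneous word $a=a_1\cdots a_n$,
$$t^ja=\epsilon_j\,a_{j+1}\cdots a_na_1\cdots a_j,\qquad \epsilon_j=(-1)^{|a_1\cdots a_j||a_{j+1}\cdots a_n|}.$$
We have $t^n=1$, and we put $N=1+t+\dots+t^{n-1}$ on $V^{\otimes n}$. Given $a$ and a family $\phi$, set $[i,i]=0$ and
$$[i,j]=\epsilon_j\,\phi(a_{j+1},\dots,\UL{a_i},\dots,a_{j-1})(a_j)\qquad(i\neq j\text{ in }\ZZ/n).$$
The family is called \emph{skew symmetric}, respectively \emph{closed}, if for all words
$$[i,j]=-[j,i],\qquad\text{respectively}\qquad [i,j]+[j,k]+[k,i]=0\quad(i<j<k).$$
These are Cho's conditions, each term carrying the Koszul sign of its rotation, as in \cite{CL2,AT}. Together they give $[i,k]=[i,j]+[j,k]$ for all $i,j,k$. Finally, let $\theta_\phi$ be the functional on $TV$ which vanishes on $V$ and has
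$$\theta_\phi(a_1\cdots a_n)=\phi_{0,n-2}(\UL{a_1},a_2,\dots,a_{n-1})(a_n)\qquad(n\geq2).$$

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item[(i)] Every family $f^*\psi$ is skew symmetric and closed, and $\theta_{f^*\psi}=\ip ff$.
\item[(ii)] A skew symmetric closed family $\phi$ is determined by $\theta_\phi$, and $\theta_\phi N=0$.
\item[(iii)] If $\phi$ is a bimodule map, then $\theta_\phi$ is a cocycle.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a non-empty proper cyclic interval $I\subset\ZZ/n$ starting at $r+1$, put $c(I)=\epsilon_r\ip{f(a_I)}{f(a_{I^c})}$, where the subwords $a_I$ and $a_{I^c}$ are read in cyclic order. The skew symmetry of the form gives $c(I^c)=-c(I)$. Hence, by \eqref{eq:pull},
$$[i,j]=\sum_{I\ni i,\ I\not\ni j}c(I)=\frac12\sum_{I\ni i}c(I)-\frac12\sum_{I\ni j}c(I),$$
which implies both conditions. The last claim is \eqref{eq:pull} with $x$ empty.

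(ii) We have $\theta_\phi(t^ja)=[j+1,j]$. By additivity, every bracket is a sum of such terms, and their sum over all $j\in\ZZ/n$ is zero.

(iii) The bimodule equation for $(\UL{a_1},a_2,\dots,a_{n-1})$, evaluated at $a_n$, is
\begin{equation}\label{eq:bimod}
\theta_\phi\big(\WH m(a_1\cdots a_{n-1})\,a_n\big)+\sum_{0<i<n}(-1)^{|a_1\cdots a_i|}\,\theta_\phi\big(a_1\cdots a_i\,m(a_{i+1}\cdots a_n)\big)=0.
\end{equation}
The only term of $\WH m(a)$ missing here is $m(a)\in V$, on which $\theta_\phi$ vanishes.
\end{proof}

\section{Characterization of strong homotopy inner products}

\begin{theorem}\label{thm:main}
Let $A$ be an $\AI$-algebra whose cohomology is of finite type. Then $A$ has a strong homotopy inner product with a target of finite type if and only if there is a bimodule map $\phi:A\to A^*$ which is
\begin{enumerate}
\item skew symmetric,
\item closed,
\item homologically non-degenerate: $\phi_{0,0}$ induces a non-degenerate pairing on $H^*(A)$.
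\end{enumerate}
More precisely, the following statements hold.
\begin{enumerate}
\item[(a)] A strong homotopy inner product with a target of finite type satisfies (1)--(3).
\item[(b)] A bimodule map $\phi$ satisfying (1)--(3) is itself a strong homotopy inner product $f^*\psi$. If $A$ is of finite type, or finite dimensional, the target can be chosen so too.
\item[(c)] In (b) there are moreover a cyclic $\AI$-algebra $(H,\psi_H)$ with zero differential and a quasi-isomorphism $\iota:H\to A$ such that $(f\circ\iota)^*\psi=\psi_H$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (a). Conditions (1) and (2) hold by Lemma \ref{lem:theta}(i). The form on the target $B$ is perfect, so by \eqref{eq:cyc} with $n=1$ it gives an isomorphism of complexes $B\to B^*$. It is therefore perfect on $H^*(B)$. Now (3) follows from $\phi_{0,0}(v)(w)=\ip{f_1v}{f_1w}$.

For (b), write $\theta=\theta_\phi$. We construct in turn the space underlying $B$, the map $f$, and the operations of $B$.

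\smallskip
\emph{The space.} Choose graded splittings $\ker d=H\oplus\operatorname{im}d$ and $V=\ker d\oplus S$, and put $K=\operatorname{im}d\oplus S$. Let $h:V\to K$ be zero on $H\oplus S$ and inverse to $d:S\to\operatorname{im}d$ on $\operatorname{im}d$. Then $\pi=dh+hd$ is the projection of $V=H\oplus K$ onto $K$. Let $L\cong K^*$ be the annihilator of $H$ in $V^*$. It is an acyclic complex, with
\begin{equation}\label{eq:dL}
(d\xi)(v)+(-1)^{|\xi|}\xi(dv)=0.
\end{equation}
Give $W=V\oplus L$ the form $\psi$ determined by
$$\ip v{v'}=\theta(vv'),\qquad\ip\xi v=\xi(v),\qquad\ip\xi{\xi'}=0\qquad(v,v'\in V,\ \xi,\xi'\in L).$$
The subspace orthogonal to $L$ is $P=H\oplus L$, and
\begin{equation}\label{eq:P}
P\to V^*,\quad w\mapsto\ip w\cdot|_V,\quad\text{is bijective.}
\end{equation}
Indeed, this map is the identity on $L$, and the induced map $H\to V^*/L=H^*$ is bijective by (3), since $H$ is of finite type. In particular $\psi$ is non-degenerate: a vector orthogonal to $W$ lies in $P$, and then vanishes by \eqref{eq:P}.

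\smallskip
\emph{The map.} Let $f_1:V\to W$ be the inclusion. For $n\geq2$ we find $f_n=hm_n+g_n$, with $g_n:V^{\otimes n}\to P$ of degree zero, such that
\begin{equation}\label{eq:sq}
\ip ff=\theta.
\end{equation}
On words of length at most $n$, this equation involves only $f_1,\dots,f_{n-1}$. It holds there for $n=2$. Suppose it holds there for some $n\geq2$. Let $f'$ have the components $f_1,\dots,f_{n-1},hm_n,0,\dots$, and let $\rho$ be the restriction of $\theta-\ip{f'}{f'}$ to $V^{\otimes(n+1)}$. Then $\rho N=0$ by Lemma \ref{lem:theta}(i),(ii). Using \eqref{eq:P}, define $g_n$ by
\begin{equation}\label{eq:g}
\ip{g_n(a_1\cdots a_n)}{a_{n+1}}=\lambda(a_1\cdots a_{n+1}),\qquad\lambda=-\frac1{n+1}\sum_{j=1}^nj\,\rho\,t^j.
\end{equation}
It has degree zero because $\rho$ is supported in degree $s$. The skew symmetry of the form gives $\ip{a_1}{g_n(a_2\cdots a_{n+1})}=-(\lambda t)(a_1\cdots a_{n+1})$. Since $\sum_{j=1}^n jt^j(1-t)=N-(n+1)$, adding $g_n$ to $f'$ changes $\ip{f'}{f'}$ on $V^{\otimes(n+1)}$ by
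$$\lambda(1-t)=\rho-\frac{\rho N}{n+1}=\rho.$$
This proves \eqref{eq:sq} in length $n+1$.

\smallskip
\emph{The operations.} Put $u=dhp+hm:TV\to K$. It is a chain map, because
\begin{equation}\label{eq:u}
u\WH m=dhm=du.
\end{equation}
Its components are $u_1=\pi$ and $u_n=hm_n$ for $n\geq2$, so $f-u$ takes values in $P$.

Let $(W,\mu)$ be the direct sum of the $\AI$-algebra $A$ and the complex $L$, the latter with no higher operations. The projections to $V$ and $L$ are strict homomorphisms $q:TW\to V$ and $\ell:TW\to L$. Set
$$F=f\WH q+\ell:TW\to W.$$
Then $F_1$ is the identity. From \eqref{eq:sq} and $\ip PL=0$ we get
$$\ip FF=\theta\WH q+\ip{\ell}{u\WH q}+\ip{u\WH q}{\ell}.$$
The first term is a cocycle by Lemma \ref{lem:theta}(iii). The other two are cocycles by \eqref{eq:rules}, because $\ell$ and $u\WH q$ are chain maps and the pairing of $L$ with $V$ satisfies \eqref{eq:dL}. So Lemma \ref{lem:transport} gives a cyclic $\AI$-algebra $(B,\psi)$ on $W$ and an isomorphism $F:(W,\mu)\to B$.

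As $L$ is acyclic, the inclusion $A\to(W,\mu)$ is a quasi-isomorphism. Hence so is its composite with $F$, which is $f$. Finally, $\phi=f^*\psi$ by \eqref{eq:sq} and Lemma \ref{lem:theta}(i),(ii). The claims about size follow from $W\cong V\oplus K^*$. This proves (b).

\smallskip
For (c), let $e:TV\to V$ be the $V$-component of $f$. Then $e_1$ is the identity and $\pi e=u$. By \eqref{eq:u}, the $\AI$-structure $m'=e\WH m\WH e^{-1}$ on $V$ satisfies
$$\pi m'=u\WH m\WH e^{-1}=du\WH e^{-1}=d\pi p.$$
So $H=\ker\pi$ is a subalgebra of $(V,m')$ with zero differential, and $\WH\iota=\WH e^{-1}|_{TH}$ defines a quasi-isomorphism $H\to A$. Since $e\WH\iota=p$, the map $f\WH\iota-p$ takes values in $L$, which is orthogonal to $H\oplus L$. Therefore
$$\ip pp=\ip{f\WH\iota}{f\WH\iota}=\theta\,\WH\iota\qquad\text{on }TH.$$
The right side is a cocycle, so the perfect form $\psi_H=\psi|_H$ is invariant. The first equality and Lemma \ref{lem:theta} give $(f\circ\iota)^*\psi=\psi_H$.

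If $A$ is of finite type, the equivalence in the theorem follows from (a) and (b). Otherwise the target in (b) is not of finite type. To get one that is, we use the standard fact that an $\AI$-quasi-isomorphism over a field has a homotopy inverse \cite[Section 3.7]{Ke}. If $\kappa:A\to H$ is one for $\iota$, then $\kappa^*\psi_H$ has the target $H$.
\end{proof}

\begin{remark}
The proof of (b) only needs a splitting of complexes $V=H\oplus K$ in which $K$ is acyclic and the form on $H$ is perfect. If $\phi_{0,0}$ is perfect on $V$, we may take $H=V$, $h=0$ and $L=0$. Then $f$ is an $\AI$-isomorphism, and \eqref{eq:g} is an explicit recursion for Darboux coordinates.
\end{remark}

\section{The case without finiteness}\label{sec:inf}
We now allow arbitrary cohomology and arbitrary targets. Non-degeneracy still means that $B\to B^*$ is injective. In this generality condition (3) plays no role.

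\begin{theorem}\label{thm:inf}
Let $A$ be any $\AI$-algebra. A bimodule map $\phi:A\to A^*$ is a strong homotopy inner product, with no restriction on the target, if and only if it is skew symmetric and closed.
\end{theorem}

\begin{remark}
Thus the `if' statement of \cite[Theorem 5.1]{C} holds for every $A$, and for $\phi$ itself. The `only if' statement needs a restriction on the target. Indeed, $\phi=0$ always satisfies the conditions of Theorem \ref{thm:inf}. But if $m=0$ and $V=V^0\oplus V^1$ with $\dim V^0=1$ and $\dim V^1=2$, then no $\phi$ satisfies (3), for any $s$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Necessity is Lemma \ref{lem:theta}(i). For sufficiency we use the familiar trivial extension (cf.\ the cyclic completion of \cite{S}). Let $C$ be an $\AI$-algebra and $\sigma:M\to C^*$ a strict map of bimodules. The operations of $C$ and $M$ make $C[1]\oplus M$ into an $\AI$-algebra $C\ltimes M$, in which operations with at least two inputs from $M$ vanish. Its \emph{canonical form} is given by $\ip\xi c=\sigma(\xi)(c)$, with both summands isotropic. By \eqref{eq:dual},
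$$\ip{m(x\xi y)}{w}=(-1)^{|x\xi||yw|}\ip{m(ywx)}{\xi}$$
for $\xi\in M$ and $x,y,w$ with entries in $C[1]$. Both sides of \eqref{eq:cyc} vanish unless exactly one entry lies in $M$, so the canonical form is invariant.

We first realize $\phi$ by a possibly degenerate form. Let $M$ be the shifted mapping cone of the identity of $A^*$, so that $M$ is acyclic and has a strict surjection $\sigma:M\to A^*$. Since $\theta_\phi N=0$, formula \eqref{eq:g} with $\rho=\theta_\phi$ gives a functional $\lambda$ with $\lambda(1-t)=\theta_\phi$ in every length $n+1\geq2$. As $\sigma$ is onto, there is $g:TV\to M$ of degree zero with $\ip gp=\lambda$. Let $q:A\ltimes M\to A$ be the projection, and put $F=p+g\WH q$. Then $F_1$ is unipotent, and
$$\ip FF=\ip pp+\lambda(1-t)\WH q=\ip pp+\theta_\phi\WH q$$
is a cocycle. Lemma \ref{lem:transport} gives an $\AI$-algebra $C$ with an invariant form. The restriction of $F$ to $TV$ is a quasi-isomorphism $f:A\to C$ with $\ip ff=\theta_\phi$.

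By Lemma \ref{lem:theta}, it remains to find a strict quasi-isomorphism from $C$ to a cyclic algebra which preserves the forms. Let $R=\kk[z]\otimes\Lambda(\eta)$ be the commutative differential graded algebra with $|z|=0$, $|\eta|=-1$ and $d\eta=z$. Its cohomology is $\kk$, so $C\to C'=C\otimes R$ is a strict quasi-isomorphism. The quotients
$$C'_r=C\otimes\big(R/(z-1)^rR\big)\qquad(r\geq1)$$
are acyclic, because $z$ is both exact and invertible in $R/(z-1)^rR$. Hence $M'=\bigcup_r(C'_r)^*$ is an acyclic sub-bimodule of $(C')^*$. It separates the points of $C'$, since no non-zero polynomial is divisible by every power of $z-1$.

Let $B=C'\ltimes M'$. Give it the sum of its canonical form and the pull-back of the form of $C$ along the strict homomorphism $B\to C$ which kills $M'$, $z$ and $\eta$. This form is invariant. If $c+\xi$ is orthogonal to $B$, then pairing with $M'$ gives $c=0$, and pairing with $C'$ gives $\xi=0$. So $B$ is cyclic, and the inclusion $C\to B$ is the required map.
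\end{proof}

\end{document}
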